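\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{alg}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\nr}[1]{\|#1\|}
\newcommand{\cB}{\mathcal B}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\T}{\mathsf T}

\title{Optimal depth dependence of Anderson-accelerated Picard iterations\\ for the incompressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a priori convergence rates for Anderson-accelerated Picard iterations for the steady Navier-Stokes equations (NSE) in dimension $d=2,3$. Earlier estimates for this problem involve the gain of the optimization step, which is known only after the step is taken. We show that for divergence-free elements and small data, a sliding window of depth $m$ replaces the Picard rate $\kappa<1$ by $C\kappa\,m^{-2/d}(1-\kappa)^{-C/m}$, where $C$ depends only on the domain. No better exponent holds uniformly over data and Galerkin spaces. The rate is valid locally for the usual algorithm with bounded coefficients. If a fourth-order penalty is added to the optimization, it is valid from every initial guess and with no assumption on the coefficients. With an adjoint correction, the same order is attained near every nonsingular solution, at any Reynolds number. Counterexamples show that these estimates can fail if the penalty or the correction is simply dropped.
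\end{abstract}

\section{Introduction}
Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded Lipschitz domain. The steady incompressible Navier-Stokes equations (NSE) with viscosity $\nu$ and forcing $f$ ask for a velocity $u$ and a pressure $p$ with
\begin{equation}
u\cdot\nabla u+\nabla p-\nu\Delta u=f,\qquad \nabla\cdot u=0,\qquad u|_{\partial\Omega}=0 .
\end{equation}
The Picard method freezes the advecting velocity,
\begin{equation}
u_k\cdot\nabla u_{k+1}+\nabla p_{k+1}-\nu\Delta u_{k+1}=f,\qquad \nabla\cdot u_{k+1}=0,\qquad u_{k+1}|_{\partial\Omega}=0,
\end{equation}
and so defines an iteration $u_{k+1}=G(u_k)$. The map $G$ has a Lipschitz constant $\kappa$ proportional to $\nu^{-2}\nr f_{-1}$. Anderson acceleration \cite{And65} with depth $m$ combines the last $m+1$ values of $G$, with coefficients that minimize the same combination of the residuals $w_j=G(u_j)-u_j$.

Toth and Kelley \cite{TK15} proved local convergence of this method for smooth contractions, assuming bounded coefficients. Pollock, Rebholz and Xiao \cite{PRX19} proved for the NSE, with $\kappa<1$, $m\in\{1,2\}$ and conditions on the coefficients, that
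\begin{equation}\label{eq:PRX}
\nr{w_{k+1}}\le\kappa\,\theta_k\nr{w_k}+\text{higher order terms},
\end{equation}
where $\theta_k\le1$ is the gain of the optimization. Such estimates are now known for all depths and for general maps, including some noncontractive ones \cite{EPRX20,PR21}, and for other norms and residuals in the NSE setting \cite{HaR25,HeR26}. They do not bound $\theta_k$, and so do not predict what a given depth will achieve.

A priori results for the sliding window are recent. Garner, Lerman and Zhang \cite{GLZ} treat symmetric derivatives. Lerman and Zhang \cite{LZ26}, in the work closest to ours, decide exactly when the asymptotic factor for an affine contraction is below its norm. They bound the factor by the numerical radius, quantify the improvement through polynomial certificates, and treat nonlinear maps by capping the coefficients. Quartz, Liu and De Sterck \cite{QLD26} find the sharp Lipschitz threshold for global convergence with $m=1$, and construct smooth contractions on which any given depth $m\ge2$ diverges. With unlimited memory and an affine map the method is essentially GMRES \cite{WN11}, whose residuals Moret \cite{Mor97} bounded by products of singular values; see also \cite{Ble21}. That bound relies on a Krylov space, which is lost once the window starts to slide. Restarted, adaptive and alternating variants are analyzed in \cite{CDLS21,FLS24}. We know of no earlier mesh-independent rate for a fixed sliding window that tends to zero with the depth.

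Our main contribution is such a rate. For divergence-free elements and $\kappa<1$ it reads
\begin{equation}\label{eq:headline}
\limsup_{k\to\infty}\nr{u_k-u^*}^{1/k}\le C\kappa\,m^{-2/d}\,(1-\kappa)^{-C/m},\qquad C=C(\Omega),
\end{equation}
and nothing is assumed about the gain. It holds locally for the algorithm of \cite{PRX19} whenever the coefficients are bounded, and globally and unconditionally for a penalized version. An adjoint correction gives the order $m^{-2/d}$ near any nonsingular solution, without a small data condition. The proof rests on a determinant identity, which yields a bound of Moret's type for the sliding window and is not specific to the NSE.

In \S\ref{sec:AA} we develop the theory for general operators. In \S\ref{sec:Picard} we set up the discrete NSE and estimate the singular values of the derivative of the Picard operator. The two are combined in \S\ref{sec:main}. In \S\ref{sec:sharp} we show that the exponent $2/d$ is optimal, and that the remaining hypotheses cannot simply be omitted.

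\section{Anderson acceleration}\label{sec:AA}
In this section $X$ is a real Hilbert space with inner product $(\cdot,\cdot)$ and norm $\nr\cdot$, and $K^\T$ denotes the adjoint of $K$. We assume neither contractivity nor symmetry.

\begin{assumption}\label{as:G}
The map $G:X\to X$ has a fixed point $u^*$. There are a bounded linear operator $K$ and constants $L>0$, $0<\mu\le1$ and $\Gamma\ge1+\nr K$ such that
\[
H:=I-\tfrac12(K+K^\T)\ge\mu I,
\]
and $R(e):=G(u^*+e)-u^*-Ke$ satisfies $\nr{R(e)}\le L\nr e^2$ for $\nr e\le\mu/(2L)$.
\end{assumption}

Let $\cB$ be the closed ball of radius $\mu/(2L)$ about $u^*$. Since $\nr{(I-K)e}\ge\mu\nr e$,
\begin{equation}\label{eq:errres}
\tfrac\mu2\nr{u-u^*}\le\nr{G(u)-u}\le2\Gamma\nr{u-u^*}\qquad(u\in\cB).
\end{equation}

\begin{alg}[Anderson iteration with depth $m\ge1$ and penalty $\lambda\ge0$]\label{alg}
Choose $u_0\in X$. Step $k$, for $k=0,1,2,\dots$, uses the window $J_k=\{\max(0,k-m),\dots,k\}$.
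\begin{itemize}
\item[{[a.]}] Compute $w_k=G(u_k)-u_k$, and stop if $w_k=0$.
\item[{[b.]}] Find coefficients $(\alpha_j)_{j\in J_k}$ with $\sum\alpha_j=1$ that minimize
\[
\Big\|\sum_{j\in J_k}\alpha_jw_j\Big\|^2+\lambda^2\sum_{j\in J_k,\ j<k}\alpha_j^2\nr{w_j}^4 .
\]
\item[{[c.]}] Set $u_{k+1}=\sum_{j\in J_k}\alpha_jG(u_j)$.
\end{itemize}
\end{alg}

\begin{remark}
For $\lambda=0$ this is the usual method, and any minimizer may be used. For $\lambda>0$, part [b.] is still a linear least-squares problem in at most $m$ unknowns. Tikhonov regularization of that problem is an established device \cite{SAB20,OTMD}. The weights above are chosen to match the linearization error. In contrast to the globalizations in \cite{BL26,OTMD}, no step is tested or rejected.
\end{remark}

We write $y_k=\sum\alpha_jw_j$, denote the minimum in [b.] by $\tau_k^2$, and define the gain $\theta_k=\tau_k/\nr{w_k}$. Then $\nr{y_k}\le\tau_k\le\nr{w_k}$. If the algorithm stops, we regard the iterates as constant from then on. The singular values of a bounded operator are $s_j(T)=\inf\{\nr{T-T'}:\operatorname{rank}T'<j\}$, and we set
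\[
\sigma_j=s_j(H^{-1/2}KH^{-1/2}).
\]

\begin{theorem}[A priori rate for depth $m$]\label{thm:local}
Let Assumption \ref{as:G} hold, and let $A,\rho>0$ and $\eta,q\in(0,1)$ satisfy
\begin{equation}\label{eq:Arho}
\Gamma\sigma_1\cdots\sigma_j\le A\rho^j\quad(0\le j\le m+1),\qquad A^{1/(m+1)}\,\frac{\rho+\eta}{1-\eta}\le q .
\end{equation}
There is $\varepsilon>0$ such that, if $u_0\in\cB$ and $\nr{w_0}\le\varepsilon$, then
\begin{equation}\label{eq:E}
u_{k+1}\in\cB\qquad\text{and}\qquad\nr{w_{k+1}}\le\Gamma A\,q^k\nr{w_0}
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(a)] $\lambda\ge\lambda_0:=64L\Gamma^3\sqrt m/(\eta\mu^3)$, and $k$ is arbitrary.
\item[(b)] $\lambda=0$, and $\sum|\alpha_j|\le\Lambda$ at steps $0,\dots,k$.
\item[(c)] $\lambda=0$, and no step $i<k$ has achieved the quadratic reduction $\nr{w_{i+1}}\le C_2\max_{j\in J_i}\nr{w_j}^2$.
\end{itemize}
The constants $C_2$ and $\varepsilon$ depend only on $L,\Gamma,\mu,m,A,\eta$, except that $\varepsilon$ also depends on $\lambda$ in (a) and on $\Lambda$ in (b).
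\end{theorem}

The condition with $j=0$ says $A\ge\Gamma$. Taking $A=\Gamma\prod_{j\le m+1}\max(1,\sigma_j/\rho)$ with $\rho\downarrow\sigma_{m+1}$ and $\eta/\rho\downarrow0$ shows that \eqref{eq:Arho} can be met for every $q<1$ with
\begin{equation}\label{eq:qstar}
q>(\Gamma\,\sigma_1\sigma_2\cdots\sigma_{m+1})^{1/(m+1)} .
\end{equation}
If $K$ is compact, the right side tends to zero as $m\to\infty$. Case (c) assumes nothing about the coefficients. It says that the usual algorithm can depart from \eqref{eq:E} only after a Newton-like reduction of the residual.

We prepare the proof with three lemmas. The first uses the following standard facts on exterior products \cite[Ch.~V, \S1]{Tem97}. One has $(x_1\wedge\dots\wedge x_n,\,z_1\wedge\dots\wedge z_n)=\det[(x_i,z_j)]$, and $\nr{\xi\wedge x}\le\nr\xi\nr x$ for $x\in X$. The largest factor by which $T$ can expand $\nr{x_1\wedge\dots\wedge x_j}$ is $s_1(T)\cdots s_j(T)$. In particular, this product is submultiplicative in $T$.

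\begin{lemma}\label{lem:det}
Let $K$ and $H$ be as in Assumption \ref{as:G}, let $n\ge1$ and $0\le\eta<1$. Suppose that vectors $y_0,\dots,y_n$ and $w_1,\dots,w_n$ satisfy
\[
(y_i,w_j)=\nr{y_i}^2\quad(1\le j\le i\le n),\qquad\nr{w_{i+1}-Ky_i}\le\eta\mu\nr{y_i}\quad(0\le i<n).
\]
Then
\[
\nr{y_n}\le\frac{\Gamma\,\Pi}{(1-\eta)^{n-1}}\nr{y_0},\qquad\text{where}\quad\Pi=\sum_{j=0}^n\binom nj\eta^{n-j}\sigma_1\cdots\sigma_j .
\]
\end{lemma}

\begin{proof}
If $y_i=0$ for some $i<n$, then $w_{i+1}=0$ and $\nr{y_n}^2=(y_n,w_{i+1})=0$. So assume that all $y_i$ are nonzero. In the matrix $[(y_i,w_j)]_{i,j=1}^n$, subtract column $j+1$ from column $j$, for $j=1,\dots,n-1$ in this order. The result is upper triangular, and hence
\begin{equation}\label{eq:det}
\det[(y_i,w_j)]=\nr{y_n}^2\prod_{i=1}^{n-1}(y_i,\,y_i-w_{i+1}).
\end{equation}
Put $x_i=H^{1/2}y_i$ and $r_i=H^{-1/2}(w_{i+1}-Ky_i)$. Then $\nr{r_i}\le\eta\mu^{1/2}\nr{y_i}\le\eta\nr{x_i}$, so
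\[
(y_i,\,y_i-w_{i+1})=\nr{x_i}^2-(x_i,r_i)\ge(1-\eta)\nr{x_i}^2 .
\]
On the other hand, $(y_i,w_j)=(x_i,\tilde Kx_{j-1}+r_{j-1})$ with $\tilde K=H^{-1/2}KH^{-1/2}$. Expand $\bigwedge_{i=0}^{n-1}(\tilde Kx_i+r_i)$ by multilinearity. A term with $j$ factors of the form $\tilde Kx_i$ has norm at most $\eta^{n-j}\sigma_1\cdots\sigma_j\prod_{i=0}^{n-1}\nr{x_i}$. Therefore
\[
\det[(y_i,w_j)]\le\Pi\prod_{i=1}^n\nr{x_i}\prod_{i=0}^{n-1}\nr{x_i}.
\]
Insert both bounds in \eqref{eq:det} and cancel $\prod_{i=1}^{n-1}\nr{x_i}^2$. As $\nr H\le\Gamma$, we obtain
\[
(1-\eta)^{n-1}\nr{y_n}^2\le\Pi\nr{x_0}\nr{x_n}\le\Gamma\,\Pi\nr{y_0}\nr{y_n}.\qedhere
\]
\end{proof}

To apply the lemma for all $\lambda\ge0$, we pass to $X\oplus\ell^2$. With $\iota_j$ the unit vectors of $\ell^2$, set
\[
\bw_j=(w_j,\ \lambda\nr{w_j}^2\iota_j),\qquad
\by_k=\Big(y_k,\ \lambda\sum_{j\in J_k,\ j<k}\alpha_j\nr{w_j}^2\iota_j\Big),\qquad\mathbf K=K\oplus0 .
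\]
The operator $\mathbf K$ admits the same $\mu$, $\Gamma$ and $\sigma_j$ as $K$. The Lagrange conditions for [b.] state that $(\by_k,\bw_j)$ is independent of $j\in J_k$. Multiplying by $\alpha_j$ and summing identifies the common value:
\begin{equation}\label{eq:opt}
(\by_k,\bw_j)=\tau_k^2=\nr{\by_k}^2\qquad(j\in J_k).
\end{equation}
In particular, $\tau_k\le\nr{\bw_j}$ for $j\in J_k$. Call step $k$ \emph{good} if
\[
\nr{\bw_{k+1}-\mathbf K\by_k}\le\eta\mu\,\tau_k .
\]
A good step satisfies $\nr{w_{k+1}}\le\Gamma\tau_k$. By \eqref{eq:opt}, Lemma \ref{lem:det} applies to any $n\le m+1$ consecutive good steps. By \eqref{eq:Arho}, these steps multiply $\tau$ by at most $A(\rho+\eta)^n(1-\eta)^{-n}$. This factor is at most $Aq^n$, and at most $q^n$ when $n=m+1$. Dividing a run into full blocks and one remainder gives
\begin{equation}\label{eq:run}
\tau_k\le Aq^{k-l}\tau_l\qquad\text{if steps }l,\dots,k-1\text{ are good}.
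\end{equation}

The next two lemmas control the nonlinearity.

\begin{lemma}\label{lem:step}
Let $C_1=8L\Gamma^2/\mu^2$ and $E_k=\nr{y_k}^2+\sum_{j\in J_k}|\alpha_j|\nr{w_j}^2$. If $u_j\in\cB$ for $j\in J_k$ and $C_1^2E_k\le1$, then $u_{k+1}\in\cB$ and $\nr{w_{k+1}-Ky_k}\le C_1E_k$.
\end{lemma}

\begin{proof}
Let $e_j=u_j-u^*$, $\bar e=\sum\alpha_je_j$ and $\bar R=\sum\alpha_jR(e_j)$. Then $y_k=(K-I)\bar e+\bar R$ and $e_{k+1}=K\bar e+\bar R$. It follows that
\begin{equation}\label{eq:exact}
(K-I)e_{k+1}=Ky_k-\bar R,\qquad w_{k+1}-Ky_k=R(e_{k+1})-\bar R .
\end{equation}
By \eqref{eq:errres}, $\nr{\bar R}\le4L\mu^{-2}\sum|\alpha_j|\nr{w_j}^2$. The hypothesis thus bounds both $\nr{Ky_k}$ and $\nr{\bar R}$ by $\mu^2/(8L)$. Since $\mu\nr{e_{k+1}}\le\nr{Ky_k}+\nr{\bar R}$, we get $u_{k+1}\in\cB$ and
\[
\nr{R(e_{k+1})}\le2L\mu^{-2}\big(\Gamma^2\nr{y_k}^2+\nr{\bar R}^2\big)\le2L\mu^{-2}\Gamma^2\nr{y_k}^2+\nr{\bar R}.
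\]
The second identity in \eqref{eq:exact} completes the proof.
\end{proof}

\begin{lemma}\label{lem:pen}
Let $\lambda\ge\lambda_0$ and $W=\eta\mu/(2\lambda\Gamma^2)$. Suppose that $\nr{w_k}\le W$, and that $u_j\in\cB$ and $\nr{w_k}\le2\Gamma\nr{w_j}$ for all $j\in J_k$. Then $u_{k+1}\in\cB$ and step $k$ is good.
\end{lemma}

\begin{proof}
The penalty is at most $\tau_k^2$, so the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:Sigma}
\Sigma_k:=\sum_{j\in J_k,\ j<k}|\alpha_j|\nr{w_j}^2\le\sqrt m\,\tau_k/\lambda .
\end{equation}
From $\alpha_kw_k=y_k-\sum_{j<k}\alpha_jw_j$ we get $|\alpha_k|\nr{w_k}^2\le W\tau_k+2\Gamma\Sigma_k$. Hence
\[
E_k\le2W\tau_k+3\Gamma\Sigma_k\le4\Gamma\sqrt m\,\tau_k/\lambda,\qquad\text{so}\qquad C_1E_k\le\tfrac12\eta\mu\tau_k .
\]
Also $C_1^2E_k\le C_1W\le1$. Lemma \ref{lem:step} yields $u_{k+1}\in\cB$ and $\nr{w_{k+1}-Ky_k}\le\frac12\eta\mu\tau_k$. Thus $\nr{w_{k+1}}\le\Gamma\tau_k$, and the $\ell^2$ component of $\bw_{k+1}$ has norm at most $\lambda\Gamma^2W\tau_k=\frac12\eta\mu\tau_k$.
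\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
(a) Take $\varepsilon=W/(\Gamma A)$. Suppose that steps $0,\dots,k-1$ are good and that $u_0,\dots,u_k\in\cB$. By \eqref{eq:run}, $\nr{w_j}\le\Gamma A\nr{w_0}\le W$ for $j\le k$, and so $\nr{\bw_j}\le2\nr{w_j}$. If $j\in J_k$ and $j<k$, then $j\in J_{k-1}$ and
\[
\nr{w_k}\le\Gamma\tau_{k-1}\le\Gamma\nr{\bw_j}\le2\Gamma\nr{w_j}.
\]
Lemma \ref{lem:pen} closes the induction. All steps are good, and \eqref{eq:run} gives \eqref{eq:E}.

(b) Suppose that \eqref{eq:E} holds for the indices below $k$. For $i\le k$ we then have $E_i\le2\Lambda(\Gamma Aq^{i-m-1}\nr{w_0})^2$. Note that $q\ge\eta$. For $\varepsilon$ small, depending only on the stated quantities, Lemma \ref{lem:step} gives $u_{k+1}\in\cB$ and
\begin{equation}\label{eq:small}
\nr{w_{i+1}-Ky_i}\le\eta\mu\,\Gamma^{-1}q^{i+1}\nr{w_0}\qquad(i\le k).
\end{equation}
If a step $i<k$ is not good, then \eqref{eq:small} forces $\tau_i\le\Gamma^{-1}q^{i+1}\nr{w_0}$, and hence $\tau_{i+1}\le\nr{w_{i+1}}\le q^{i+1}\nr{w_0}$. Let $l\le k$ be the least index for which steps $l,\dots,k-1$ are good. Whether or not $l=0$, we have $\tau_l\le q^l\nr{w_0}$. Now \eqref{eq:run} gives $\tau_k\le Aq^k\nr{w_0}$, and \eqref{eq:small} with $i=k$ gives \eqref{eq:E}.

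(c) We first bound the coefficients of step $k$, assuming that all earlier steps are good. Fix $i\in J_k$ with $i<k$. Then $\tau_i>0$, because $w_{i+1}\ne0$. Every $j\in J_k$ with $j\le i$ lies in $J_i$, so \eqref{eq:opt} gives
\[
\sum_{j=i+1}^k\alpha_j\big(\tau_i^2-(y_i,w_j)\big)=\tau_i^2-(y_i,y_k).
\]
The factor multiplying $\alpha_{i+1}$ is at least $(1-\eta)\mu\tau_i^2$. For $i<j\le k$ we have $\tau_j\le\nr{w_{i+1}}\le\Gamma\tau_i$, and therefore $\nr{w_j}\le\Gamma\tau_{j-1}\le\Gamma^2\tau_i$. Consequently
\[
|\alpha_{i+1}|\le D\Big(1+\sum_{j>i+1}|\alpha_j|\Big),\qquad D=\frac{2\Gamma^2}{(1-\eta)\mu}.
\]
Downward induction on $i$, together with $\sum\alpha_j=1$, shows that $\sum|\alpha_j|\le\Lambda_0:=2(1+D)^m$.

Case (b) with $\Lambda=\Lambda_0$ therefore applies up to and including the first step $i$ that is not good, if there is one. At that step Lemma \ref{lem:step} gives
\[
\nr{w_{i+1}}\le\frac{\Gamma}{\eta\mu}\nr{w_{i+1}-Ky_i}\le C_2\max_{j\in J_i}\nr{w_j}^2,\qquad C_2:=\frac{2\Gamma C_1\Lambda_0}{\eta\mu}.
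\]
The hypothesis of (c) excludes $i<k$, so \eqref{eq:E} holds.
\end{proof}

For contractions, the penalty also removes the need for a good initial guess.

\begin{theorem}[Global convergence]\label{thm:global}
Let $G$ be differentiable, with $\nr{G'(u)}\le r<1$ and $\nr{G(u+z)-G(u)-G'(u)z}\le L\nr z^2$ for all $u,z\in X$. Let $0<\delta<1-r$ and $\lambda\ge10L\sqrt m/(\delta(1-r)^2)$. Then for every $u_0\in X$ and at every step,
\[
\nr{w_{k+1}}\le(r+\delta)\,\theta_k\nr{w_k}.
\]
Assumption \ref{as:G} holds with $K=G'(u^*)$, $\mu=1-r$ and $\Gamma=1+r$. If also \eqref{eq:Arho} holds and $\lambda\ge\lambda_0$, then $\limsup_k\nr{u_k-u^*}^{1/k}\le q$ for every $u_0\in X$.
\end{theorem}

\begin{proof}
By induction we may assume $\nr{w_k}\le\nr{w_j}$ for $j\le k$. Let $R_k(z)=G(u_k+z)-G(u_k)-G'(u_k)z$, and set $z_j=u_j-u_k$, $\bar z=\sum\alpha_jz_j$ and $\bar R=\sum\alpha_jR_k(z_j)$. Contractivity gives $\mu\nr{z_j}\le\nr{w_j-w_k}\le2\nr{w_j}$. As $z_k=0$, we find with \eqref{eq:Sigma} that
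\[
\nr{\bar R}\le4L\mu^{-2}\Sigma_k\le\nr{w_k},\qquad\nr{\bar z}\le\frac{2\Sigma_k}{\mu\nr{w_k}} .
\]
The identity $y_k-w_k=(G'(u_k)-I)\bar z+\bar R$ gives a second bound, $\nr{\bar z}\le3\nr{w_k}/\mu$. Multiplying the two yields $\nr{\bar z}^2\le6\mu^{-2}\Sigma_k$. The point $\bar u=u_k+\bar z$ satisfies $u_{k+1}-\bar u=y_k$ and $G(\bar u)-u_{k+1}=R_k(\bar z)-\bar R$. Hence
\[
\nr{w_{k+1}}\le\nr{G(u_{k+1})-G(\bar u)}+\nr{G(\bar u)-u_{k+1}}\le r\nr{y_k}+10L\mu^{-2}\Sigma_k\le(r+\delta)\tau_k .
\]
This proves the first claim. The residual norms thus decrease to zero and $u_k\to u^*$. If $\lambda\ge\lambda_0$, Lemma \ref{lem:pen} shows that all late steps are good, and \eqref{eq:run} and \eqref{eq:errres} give the rate.
\end{proof}

\section{The Picard iteration for steady NSE}\label{sec:Picard}
We now turn to the NSE. After fixing the setting, which is that of \cite{PRX19}, we estimate the quantities that enter \S\ref{sec:AA}.

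\subsection{Mathematical preliminaries}
From here on $X=H_0^1(\Omega)^d$. Unlabelled inner products and norms are those of $X$, so $(u,v)=\int\nabla u:\nabla v$, and $\nr\cdot_{-1}$ is the dual norm. Constants $C$ depend only on $\Omega$. The skew-symmetric convection form is
\begin{equation}\label{eq:b}
b^*(z,u,v)=\tfrac12\int(z\cdot\nabla u)\cdot v-\tfrac12\int(z\cdot\nabla v)\cdot u=\int(z\cdot\nabla u)\cdot v+\tfrac12\int(\nabla\cdot z)\,u\cdot v .
\end{equation}
We fix $M=M(\Omega)$ with $|b^*(z,u,v)|\le M\nr z\nr u\nr v$; see \cite{GR86}.

The following estimate and its method of proof are due to Birman and Solomyak \cite{BS67}. We include the short argument for the case we need.

\begin{lemma}\label{lem:BS}
For $0\le g\in L^2(\Omega)$ and $j\ge1$, there is a closed subspace of $X$ of codimension less than $j$ on which $\int g|v|^2\le Cj^{-2/d}\nr g_{L^2}\nr v^2$.
\end{lemma}

\begin{proof}
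By scaling, assume that $\Omega$ lies in the unit cube and $\nr g_{L^2}=1$. Extend all functions by zero, and let $0<t\le1$. Starting from the unit cube, split a cube $Q$ of side $\ell$ into $2^d$ equal cubes whenever $\ell^{4-d}\int_Qg^2>t^4$. At most $\min(\ell^{-d},\ell^{4-d}t^{-4})$ cubes of side $\ell$ are split. Summing over dyadic $\ell\ge t$ and $\ell<t$ shows that at most $4t^{-d}$ cubes are split in all.

Require $v$ to have mean zero on each final cube. This imposes fewer than $100\,t^{-d}$ linear conditions. On each final cube the Sobolev-Poincar\'e inequality gives
\[
\int_Qg|v|^2\le\nr g_{L^2(Q)}\nr v_{L^4(Q)}^2\le C\ell^{2-d/2}\nr g_{L^2(Q)}\int_Q|\nabla v|^2\le Ct^2\int_Q|\nabla v|^2 .
\]
For $j\ge100$, sum over the cubes and take $t=(100/j)^{1/d}$. For $j<100$, use all of $X$ and the embedding $X\subset L^4$.
\end{proof}

\subsection{Discrete Navier-Stokes equations}
Let $V_h$ be any closed subspace of $X$. The main example is the discretely divergence-free subspace of a velocity-pressure pair $(X_h,Q_h)$. The space of all divergence-free fields, which gives the continuous problem, is also allowed. For $0\ne f\in X'$ we seek $u^*\in V_h$ with
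\begin{equation}\label{eq:NSE}
b^*(u^*,u^*,v)+\nu(u^*,v)=\langle f,v\rangle\qquad\forall v\in V_h .
\end{equation}
Put $\kappa=M\nu^{-2}\nr f_{-1}$. The small data condition is $\kappa<1$, and we assume it only where stated.

The space $V_h$ enters our rates through the quantities
\[
\epsilon_h=\sup\Big\{\int(\nabla\cdot z)\,u\cdot v\ :\ z,u,v\in V_h\text{ of norm at most }1\Big\},\qquad
\omega_j=j^{-2/d}+\min\{\epsilon_h,\,j^{-1/d}\}.
\]
The sequence $\omega_j$ is decreasing, and $j\omega_j$ is nondecreasing and at least $1$.

\begin{remark}
For divergence-free elements such as Scott-Vogelius, $\epsilon_h=0$ and $\omega_j=j^{-2/d}$. In every case $\omega_j\le2j^{-1/d}$. Moreover $\epsilon_h\to0$ whenever the pressure spaces approximate every function of mean zero in $L^2$, as for Taylor-Hood elements. Indeed, $\nabla\cdot z$ is orthogonal to $Q_h+\mathbb R$, and the products $u\cdot v$ lie in a fixed compact subset of $L^2$.
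\end{remark}

\subsection{Properties of the Picard solution operator}
\begin{definition}
For $u\in V_h$, let $G(u)\in V_h$ solve $b^*(u,G(u),v)+\nu(G(u),v)=\langle f,v\rangle$ for all $v\in V_h$.
\end{definition}

Define $F\in V_h$ and operators $S(u)$ on $V_h$ by $\nu(F,v)=\langle f,v\rangle$ and $\nu(S(u)z,v)=b^*(u,z,v)$. Then $S(u)$ is skew-adjoint and linear in $u$, with $\nr{S(u)}\le M\nu^{-1}\nr u$. Thus $T(u)=(I+S(u))^{-1}$ exists, has norm at most $1$, and $G(u)=T(u)F$. The next lemma is essentially contained in \cite[\S3.3]{PRX19}.

\begin{lemma}\label{lem:G}
The map $G$ is $C^\infty$, with $\nr{G(u)}^2=(F,G(u))$, $\nr{G(u)}\le\kappa\nu/M$ and $G'(u)z=-T(u)S(z)G(u)$. With $L=\kappa M/\nu$, we have for all $u,z\in V_h$
\[
\nr{G'(u)}\le\kappa,\qquad\nr{G(u+z)-G(u)-G'(u)z}\le L\nr z^2,\qquad\nr{G'(u+z)-G'(u)}\le2L\nr z .
\]
\end{lemma}

\begin{proof}
Operator inversion is smooth. Skew-adjointness gives the first identity, and $\nr F\le\kappa\nu/M$. From $T(u+z)-T(u)=-T(u)S(z)T(u+z)$ we obtain $G(u+z)-G(u)=-T(u)S(z)G(u+z)$. So $G$ is $\kappa$-Lipschitz and has the stated derivative, with remainder $-T(u)S(z)(G(u+z)-G(u))$. The last bound follows because $T$ is $M/\nu$-Lipschitz and $G$ is $\kappa$-Lipschitz.
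\end{proof}

The property behind the acceleration is that $G'(u)$ is compact, uniformly in the mesh.

\begin{lemma}\label{lem:sv}
There is $C_0=C_0(\Omega)\ge1$ such that $s_j(G'(u))\le C_0\kappa\,\omega_j$ for all $u\in V_h$ and $j\ge1$.
\end{lemma}

\begin{proof}
Let $\tilde u=G(u)$ and $Bz=S(z)\tilde u$. Since $G'(u)=-T(u)B$, it suffices to bound $s_j(B)$. By \eqref{eq:b}, for unit vectors $z,v\in V_h$,
\[
\nu|(Bz,v)|\le\Big(\int|\nabla\tilde u||z|^2\Big)^{1/2}\Big(\int|\nabla\tilde u||v|^2\Big)^{1/2}+\min\Big\{\epsilon_h\nr{\tilde u},\ \Big(\int|\tilde u|^2|v|^2\Big)^{1/2}\Big\}.
\]
Apply Lemma \ref{lem:BS} to $g=|\nabla\tilde u|$ and to $g=|\tilde u|^2$, whose $L^2$ norms are $\nr{\tilde u}$ and at most $C\nr{\tilde u}^2$. Let $P$ be the orthogonal projection of $V_h$ onto its intersection with the two resulting subspaces. Then $\nr{PBP}\le C\nu^{-1}\nr{\tilde u}\omega_j\le C\kappa\omega_j$, and $B-PBP$ has rank at most $4(j-1)$. Hence $s_{4j-3}(B)\le C\kappa\omega_j$. Given $i$, take $j=\lceil i/4\rceil$ and use $\omega_j\le4\omega_i$.
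\end{proof}

\section{The Anderson-accelerated Picard iteration for NSE}\label{sec:main}
We apply Algorithm \ref{alg} to the Picard operator on $V_h$, with the optimization in the norm of $X$. Let $N$ be the number of indices $j$ with $C_0\kappa\omega_j>\frac12$. Then $N\le(4C_0\kappa)^d$, and $N\le(2C_0\kappa)^{d/2}$ if $\epsilon_h=0$. For $0<\mu\le1$ define
\[
q_m(\mu)=48\,C_0\,\kappa\,\omega_{m+1}\,\mu^{-N/(m+1)} .
\]

\begin{theorem}[Small data, any initial guess]\label{thm:NSEglobal}
Let $\kappa<1$, $m\ge1$ and $0<\delta<1-\kappa$. There is $\lambda_1=\lambda_1(\Omega,\nu,\kappa,m,\delta)$ such that for every $\lambda\ge\lambda_1$, every $V_h$ and every $u_0\in V_h$,
\[
\nr{w_{k+1}}\le(\kappa+\delta)\,\theta_k\nr{w_k}\quad\text{at every step},\qquad\text{and}\qquad\limsup_{k\to\infty}\nr{u_k-u^*}^{1/k}\le q_m(1-\kappa).
\]
\end{theorem}

The first inequality is a version of \eqref{eq:PRX} for all depths, without higher order terms or conditions on the coefficients. For $\epsilon_h=0$ the second gives \eqref{eq:headline}. The next theorem includes the unmodified algorithm, and also some noncontractive cases.

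\begin{theorem}[Local rate]\label{thm:NSElocal}
Let $u^*$ solve \eqref{eq:NSE} and put $K=G'(u^*)$. Suppose that for some $0<\mu\le1$,
\begin{equation}\label{eq:coercive}
((I-K)v,v)\ge\mu\nr v^2\qquad\forall v\in V_h ;
\end{equation}
this holds with $\mu=1-\kappa$ if $\kappa<1$. If $q_m(\mu)<1$ and $u_0$ is close enough to $u^*$, then
\begin{equation}\label{eq:NSErate}
\tfrac\mu2\nr{u_{k+1}-u^*}\le\nr{w_{k+1}}\le12^{m+1}\mu^{-N}q_m(\mu)^k\nr{w_0}
\end{equation}
in each of the cases (a), (b), (c) of Theorem \ref{thm:local}. The constants $\lambda_0$ and $C_2$ depend only on $\Omega,\nu,\kappa,\mu,m$. So does the radius of the neighborhood, apart from its dependence on $\lambda$ in (a) and on $\Lambda$ in (b).
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:NSEglobal} and \ref{thm:NSElocal}]
Assume \eqref{eq:coercive} and $q_m(\mu)<1$, and write $n=m+1$. By Lemma \ref{lem:G}, Assumption \ref{as:G} holds with $\Gamma=1+\kappa$. From $q_m(\mu)<1$ we get $\kappa<1/\omega_n\le n$, so $\Gamma\le2^n$.

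By Lemma \ref{lem:sv}, $K$ is compact and $\nr{Kv}\le\frac12\nr v$ on a subspace of codimension at most $N$. On that subspace $(Hv,v)\ge\frac12\nr v^2$. The spectral subspace of $H$ below $\frac12$ therefore has dimension at most $N$. It follows that $s_i(H^{-1/2})^2$ is at most $1/\mu$ for all $i$, and at most $2$ for $i>N$. Also, for $j\le n$,
\begin{equation}\label{eq:omega}
\omega_1\cdots\omega_j\le\frac{n^j}{j!}\,\omega_n^j\le\mathrm e^n\omega_n^j .
\end{equation}
Submultiplicativity now gives
\[
\Gamma\sigma_1\cdots\sigma_j\le\Gamma\prod_{i\le j}s_i(H^{-1/2})^2s_i(K)\le6^n\mu^{-N}(2C_0\kappa\omega_n)^j .
\]
Take $A=6^n\mu^{-N}$, $\rho=2C_0\kappa\omega_n$ and $\eta=2C_0\kappa n^{-2/d}$. Then $\eta\le\rho<\frac12$, so $(\rho+\eta)/(1-\eta)\le4\rho$, and \eqref{eq:Arho} holds with $q=q_m(\mu)$. Here $\eta$ does not depend on $V_h$, and $A$ is bounded independently of $V_h$. Theorem \ref{thm:NSElocal} follows from Theorem \ref{thm:local} and \eqref{eq:errres}.

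Theorem \ref{thm:NSEglobal} follows from Theorem \ref{thm:global} with $r=\kappa$ and the same parameters. If $q_m(1-\kappa)\ge1$, its second claim is already a consequence of the first.
\end{proof}

For large data \eqref{eq:coercive} may fail. The natural requirement is then that $u^*$ be \emph{nonsingular}, meaning that the Newton linearization $z\mapsto z+S(u^*)z+S(z)u^*$ is invertible. This operator equals $(I+S(u^*))(I-K)$, so the condition is that $I-K$ be invertible. To cover all such solutions we accelerate the corrected map
\[
\widehat G(u)=G(u)-G'(u)^\T\big(G(u)-u\big).
\]
This is a unit gradient step for $\frac12\nr{G(u)-u}^2$, in the spirit of the least-squares methods of \cite{BPGPP79}. The correction costs one solve with the transpose of the current Picard matrix, and one Stokes solve.

\begin{theorem}[All Reynolds numbers]\label{thm:allRe}
Let $\kappa$ be arbitrary and let $u^*$ be a nonsingular solution of \eqref{eq:NSE}. Let $0<\mu\le1$ satisfy $\nr{(I-K)v}^2\ge\mu\nr v^2$ on $V_h$, and suppose that
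\[
\widehat q_m:=528\,C_0\,\kappa\,\omega_{m+1}\,\mu^{-2N/(m+1)}<1 .
\]
If $u_0$ is close enough to $u^*$, then Algorithm \ref{alg} applied to $\widehat G$, with $w_k=\widehat G(u_k)-u_k$, satisfies
\[
\tfrac\mu2\nr{u_{k+1}-u^*}\le\nr{w_{k+1}}\le44^{m+1}\mu^{-2N}\,\widehat q_m^{\,k}\nr{w_0}
\]
in each of the cases (a), (b), (c) of Theorem \ref{thm:local}. The constants have the same dependence as in Theorem \ref{thm:NSElocal}.
\end{theorem}

The condition $\widehat q_m<1$ holds for all large $m$. For divergence-free elements, the rate in each of the three theorems is at most $\frac12$ as soon as
\[
m+1\ge C\kappa^{d/2}\log(2/\mu),
\]
with $\mu=1-\kappa$ in Theorem \ref{thm:NSEglobal}. Near-singularity thus affects the sufficient depth only through a logarithm.

\begin{proof}
Let $\widehat H=(I-K)^\T(I-K)\ge\mu I$ and $\widehat K=I-\widehat H$. For $u=u^*+e$,
\[
\widehat G(u)-u^*-\widehat Ke=(I-K)^\T R(e)+(K-G'(u))^\T(G(u)-u).
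\]
By Lemma \ref{lem:G} this has norm at most $3(1+\kappa)L\nr e^2$. So Assumption \ref{as:G} holds for $\widehat G$, with $\Gamma=(1+\kappa)^2\le4^n$ and $n=m+1$. The relevant singular values are $\sigma_i=s_i(\widehat H^{-1}-I)\le1/\mu$.

For $j\le N$ this gives $\sigma_{2j-1}\le2C_0\kappa\omega_j/\mu$. For $j>N$, put $s=C_0\kappa\omega_j\le\frac12$. On a subspace of codimension less than $j$ we have $\nr{Kv}\le s\nr v$, and hence
\[
(1-s)^2\nr v^2\le(\widehat Hv,v)\le(1+s)^2\nr v^2 .
\]
The spectral subspace of $\widehat H$ outside $[(1-s)^2,(1+s)^2]$ thus has dimension at most $2(j-1)$. On that interval $|t^{-1}-1|\le6s$, so $\sigma_{2j-1}\le6C_0\kappa\omega_j$. Taking $j=\lceil i/2\rceil$, we find that $\sigma_i\le12C_0\kappa\omega_i$ for $i>2N$, and $\sigma_i\le12C_0\kappa\omega_i/\mu$ for $i\le2N$.

By \eqref{eq:omega} and $4\mathrm e<11$, condition \eqref{eq:Arho} holds with $A=11^n\mu^{-2N}$, $\rho=12C_0\kappa\omega_n$, $\eta=12C_0\kappa n^{-2/d}$ and $q=\widehat q_m$. Apply Theorem \ref{thm:local}.
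\end{proof}

\section{Sharpness of the results}\label{sec:sharp}
We examine in turn the exponent, the control of the coefficients, and condition \eqref{eq:coercive}. Throughout, Algorithm \ref{alg} is applied to the Picard operator $G$, and $K=G'(u^*)$.

\subsection{The exponent $2/d$}
Lerman and Zhang \cite{LZ26} identified moment conditions under which Anderson acceleration of an affine map reproduces the plain iteration. We realize these conditions in a Galerkin discretization of the NSE, at the scale $\kappa m^{-2/d}$.

\begin{theorem}\label{thm:lower}
There is $c=c(\Omega)\in(0,\frac13]$ with the following property. Let $m\ge1$, $\nu>0$ and $0<\kappa\le m^{2/d}$, and put $\rho=c\kappa m^{-2/d}$. There are a forcing $f$ with this value of $\kappa$, a space $V_h$ of smooth divergence-free fields, a solution $u^*$ with $\nr K=\rho$, and $z\in V_h$, such that for $u_0=u^*+tz$ and any fixed $\lambda\ge0$ and $k\ge0$,
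\[
\lim_{t\to0}\theta_k=1,\qquad\lim_{t\to0}\nr{w_k}/\nr{w_0}=\rho^k .
\]
\end{theorem}

In this example \eqref{eq:coercive} holds with $\mu=\frac23$. No estimate $\nr{w_k}\le A'q^k\nr{w_0}$ with $q<c\kappa m^{-2/d}$ holds on a neighborhood of $u^*$, whatever $A'$ is. So the rate in \eqref{eq:NSErate} is optimal up to a factor depending on $\Omega$. The example also shows that the stepwise bound $\theta_k\le\theta<1$ assumed in \cite{PRX19} need not hold uniformly near the solution.

\begin{proof}
Take a nonzero divergence-free field $\phi\in C_c^\infty$ and let $\chi=-\partial_1\phi$. Let $\psi\in C_c^\infty$ be divergence-free and equal to the first coordinate vector near the support of $\phi$. Then
\[
b^*(\psi,\phi,\chi)=-\nr{\partial_1\phi}_{L^2}^2<0,\qquad b^*(\phi,\psi,\chi)=b^*(\chi,\psi,\phi)=0 .
\]
Replace $(\phi,\psi,\chi)$ by the sum of four disjoint translates, with the sign patterns $(+,+,+)$, $(+,-,-)$, $(-,+,-)$ and $(-,-,+)$. The three fields are then orthogonal, and $b^*$ vanishes whenever one of them is repeated. After rescaling they are orthonormal and supported in the unit cube, and the only nonzero values of $b^*$ on them are
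\[
b^*(\psi,\chi,\phi)=-b^*(\psi,\phi,\chi)=\beta>0 .
\]

Let $n=2m+1$. For some $\ell_0=\ell_0(\Omega)$ and every $\ell\le\ell_0n^{-1/d}$, the domain contains $n$ disjoint cubes of side $\ell$. Place an orthonormal rescaled copy $(\phi_i,\psi_i,\chi_i)$, $i\in\mathbb Z/n\mathbb Z$, in each. This replaces $\beta$ by $\beta\ell^{2-d/2}$. Let $V_h$ be spanned by the orthonormal fields
\[
\Phi=n^{-1/2}\sum_i\phi_i,\qquad v_i=(\psi_i+\chi_{i-1})/\sqrt2 .
\]
Put $u^*=(\kappa\nu/M)\Phi$ and $f=-\nu\Delta u^*$, so that $M\nu^{-2}\nr f_{-1}=\kappa$. We have $S(u^*)=0$ on $V_h$. Hence $G(u^*)=u^*$ and $(Kz,v)=-\nu^{-1}b^*(z,u^*,v)$, which gives
\[
K\Phi=0,\qquad Kv_i=\frac{\kappa\beta\ell^{2-d/2}}{2M\sqrt n}\,v_{i+1}.
\]
For $\ell=\ell_0n^{-1/d}$ the coefficient is a constant multiple of $\kappa n^{-2/d}$. If $c$ is small enough, we can therefore choose $\ell$ so that it equals $\rho$. Then $K=\rho U$ on the span of the $v_i$, where $U$ is the cyclic shift.

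Since $\rho\le\frac13$, the symmetric operator $\mathcal C=\sum_{|j|\le m}\rho^{|j|}U^j$ is positive definite. Let $x_k=\rho^k\mathcal C^{1/2}v_k$. Then $x_{k+1}=Kx_k$, any $m+1$ consecutive $x_k$ are linearly independent, and
\[
(x_k,x_j)=\rho^{k+j}\rho^{k-j}=\nr{x_k}^2\qquad(j\in J_k).
\]
So $\alpha=(0,\dots,0,1)$ is the unique minimizer of $\nr{\sum_{j\in J_k}\alpha_jx_j}^2$ subject to $\sum\alpha_j=1$.

Take $z=(K-I)^{-1}x_0$, and suppose that $u_j=u^*+tK^jz+o(t)$ for $j\le k$. Then $w_j/t\to x_j$. The objective of step $k$, divided by $t^2$, converges to the positive definite form just considered. Its minimizer tends to $(0,\dots,0,1)$, so $\theta_k\to1$ and $u_{k+1}=u^*+tK^{k+1}z+o(t)$. Induction completes the proof.
\end{proof}

\subsection{Instability of the unpenalized iteration}
One might hope that \eqref{eq:NSErate} holds for $\lambda=0$ and all $k$, with no further condition. The examples of failure in \cite{LZ26,QLD26} use maps built for the purpose. We show that a failure occurs for the Picard operator itself, in any discretization that meets a spectral condition.

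\begin{theorem}\label{thm:unstable}
Let $u^*$ be a nonsingular solution of \eqref{eq:NSE}, and suppose that $K$ has an algebraically simple real eigenvalue $\zeta\ne0$. Let $m\ge2$ and $\lambda=0$. Then every neighborhood of $u^*$ contains initial guesses for which the minimizers at steps $1$ and $2$ are unique, and $\nr{u_3}$ and $\nr{w_3}$ are arbitrarily large.
\end{theorem}

The hypothesis holds, with $\zeta=\rho$ and arbitrarily small $\kappa$, in the example of Theorem \ref{thm:lower}. Since $G$ is bounded, the coefficients of step $2$ are unbounded as well.

\begin{proof}
Let $Kv=\zeta v$ with $\nr v=1$, and let $P$ be the orthogonal projection onto $v^\perp$. Put $\bar K=PK|_{v^\perp}$, so that $PK=\bar KP$. The operator $\bar K-I$ is injective because $I-K$ is invertible, and $\bar K-\zeta I$ is injective because $\zeta$ is simple. As $\bar K$ is compact, both are invertible.

Write $G(u^*+tv)=u^*+t\zeta v+t^2g+O(t^3)$. Inserting this in $\nr G^2=(F,G)$ gives $(2u^*-F,v)=0$ and $(2u^*-F,g)=-\zeta^2$. Thus $g$ is not a multiple of $v$, that is, $Pg\ne0$.

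Take $u_0=u^*+tv+t^2a$ with $a\in v^\perp$, and let $e_j=u_j-u^*$. Then $e_1=t\zeta v+t^2(Ka+g)+O(t^3)$. The quotient $(w_1-w_0)/t$ is smooth in $(t,a)$ and equals $(1-\zeta)^2v\ne0$ at $t=0$. So the coefficients of step $1$ are unique and extend smoothly to $t=0$, where they equal $(-\zeta,1)/(1-\zeta)$. It follows that $e_2=O(t^2)$ and that, at step $1$, $\sum\alpha_jR(e_j)=-\zeta t^2g+O(t^3)$. The algebraic identity \eqref{eq:exact} gives
\begin{equation}\label{eq:w2}
w_2=Ky_1+\zeta t^2g+O(t^3).
\end{equation}
We can therefore write $w_j=t\xi_jv+t^2z_j$ for $j=0,1,2$, with $\xi_j\in\mathbb R$ and $z_j\in v^\perp$ smooth in $(t,a)$. At $t=0$ we have $(\xi_0,\xi_1,\xi_2)=(\zeta-1)(1,\zeta,0)$.

Since $\xi_0\ne\xi_1$, the conditions
\[
\beta_2=0,\quad\sum\beta_j=1,\quad\sum\beta_j\xi_j=0;\qquad\gamma_2=1,\quad\sum\gamma_j=0,\quad\sum\gamma_j\xi_j=0
\]
define smooth functions $\beta,\gamma$ with values in $\mathbb R^3$. At $t=0$, both $(\beta_0,\beta_1)$ and $-(\gamma_0,\gamma_1)$ equal the coefficients of step $1$. Put $Y=\sum\beta_jz_j$ and $Z=\sum\gamma_jz_j$, so that
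\[
\sum\beta_jw_j=t^2Y,\qquad\sum\gamma_jw_j=t^2Z .
\]
At $t=0$, the map $a\mapsto Y$ is affine with invertible linear part $(1-\zeta)^{-1}(\bar K-I)(\bar K-\zeta I)$. Also at $t=0$, \eqref{eq:w2} gives $Z=z_2-Y=(\bar K-I)Y+\zeta Pg$. Hence $Z(0,\cdot)$ is an affine bijection. At its zero $a_0$ we have $Y\ne0$, because $Pg\ne0$. By the implicit function theorem, the equation $Z=sY$ has a smooth solution $a(t,s)$ near $a_0$ for small $t$ and $s$.

Use this $a$. For $t,s\ne0$ we have $Z\ne0$, so $w_0,w_1,w_2$ are affinely independent. Moreover $\sum(\beta_j-\gamma_j/s)w_j=0$. The unique minimizer at step $2$ is thus $\beta-\gamma/s$, and
\[
u_3=\sum\beta_jG(u_j)-\frac1s\sum\gamma_jG(u_j).
\]
At $s=0$ we have $\sum\gamma_jw_j=0$, and consequently
\[
\sum\gamma_jG(u_j)=\sum\gamma_je_j=(I-K)^{-1}\sum\gamma_jR(e_j)=\zeta t^2(I-K)^{-1}g+O(t^3).
\]
This is nonzero for small $t\ne0$. Fix such a $t$ and let $s\to0$. Then $\nr{u_3}\to\infty$, and $\nr{w_3}\to\infty$ because $G$ is bounded.
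\end{proof}

Here $\nr{w_2}=O(\nr{w_0}^2)$. The failure thus directly follows a quadratic reduction, in agreement with case (c) of Theorem \ref{thm:local}.

\subsection{Stagnation without the adjoint correction}
Finally, \eqref{eq:coercive} cannot be weakened to nonsingularity in Theorem \ref{thm:NSElocal}. The mechanism is the one known from GMRES stagnation \cite{WN11}.

\begin{proposition}\label{prop:stag}
Let $u^*$ be nonsingular, and suppose that $((I-K)v,v)$ takes both signs on $V_h$. For each $\lambda\ge0$ there are initial guesses arbitrarily close to $u^*$ such that, for every depth $m$,
\[
u_1=u_2=\dots=u_{m+1}\qquad\text{and}\qquad\nr{w_{m+1}}\ge\nr{w_0}>0 .
\]
\end{proposition}

For any $\mu>0$ and large $m$, this contradicts \eqref{eq:NSErate} at $k=m$. The hypothesis is met by the construction in Theorem \ref{thm:lower} when $\kappa$ is increased until $\rho>1$.

\begin{proof}
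Let $u_0=u^*+t(K-I)^{-1}x$, where $x$ runs along a segment joining two vectors at which the form has opposite signs. This segment avoids the origin. We have $w_0=tx+O(t^2)$ and $w_1=tKx+O(t^2)$. For small $t\ne0$, therefore, $w_0\ne0$, $w_1\ne w_0$, and
\[
\nr{w_0}^2+\lambda^2\nr{w_0}^4-(w_0,w_1)=t^2((I-K)x,x)+O(t^3).
\]
By continuity the left side vanishes for some $x$ on the segment, and then $\nr{w_1}\ge\nr{w_0}$.

Suppose that $u_1=\dots=u_k$ with $1\le k\le m$. Then $\alpha=(1,0,\dots,0)$ satisfies \eqref{eq:opt}, so it is a minimizer by convexity. All minimizers share the same $y_k=\alpha_0w_0+(1-\alpha_0)w_1$, and hence have $\alpha_0=1$. Thus $u_{k+1}=G(u_0)=u_1$.
\end{proof}

\section{Conclusions}
We have replaced the a posteriori gain in the analysis of Anderson-accelerated Picard iterations by an explicit rate, of order $\kappa m^{-2/d}$ for divergence-free elements. With a penalty in the optimization, the rate holds from every initial guess throughout the small data range. With an adjoint correction as well, it holds near every nonsingular solution. The underlying bound \eqref{eq:qstar} applies to any map satisfying Assumption \ref{as:G}.

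The results have limits. We did not optimize the constants, so $q_m$ improves on $\kappa$ only beyond a mesh-independent threshold depth; for small $m$, \eqref{eq:qstar} is the sharper statement. The neighborhoods in the local results shrink as $m$ grows. The lower bound uses a Galerkin space and a forcing adapted to $m$, and we have not proved it for a fixed flow and a standard finite element family. Finally, Theorem \ref{thm:unstable} rules out a uniform local estimate for the unpenalized method, but leaves open whether its iterates can fail to converge for the NSE with small data.

\end{document}
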